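# Capacity of thin annuli: a short proof by changing the centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Lehrbäck determined, up to constants, the variational $p$-capacity of thin annuli in metric measure spaces with the 1-annular decay property and a 1-Poincaré inequality. Their lower bound goes through connectedness of the space and reverse doubling of the measure. We give a direct proof that needs neither. The support of a test function lies in an annulus centred at an exterior point. We apply annular decay to that annulus and the Poincaré inequality to its outer ball, and the radius of the ball cancels. The proof covers all $1\le p<\infty$ and gives explicit constants.

## 1. The theorem

Let $(X,d)$ be a metric space with a complete Borel measure $\mu$ that is positive and finite on open balls. Fix $x_0\in X$ and $1\le p<\infty$, and write $B_t=B(x_0,t)$. Following Heinonen and Koskela [7], a Borel function $g\colon X\to[0,\infty]$ is an *upper gradient* of $f\colon X\to\mathbb R$ if
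$$|f(\gamma(0))-f(\gamma(l))|\le\int_\gamma g\,ds$$
for every rectifiable curve $\gamma\colon[0,l]\to X$. Curves are parametrized by arc length.

The first hypothesis is the *1-annular decay property* of Colding–Minicozzi [6] and Buckley [5]. It says that there is $A>0$ such that
$$\mu\bigl(B(x,t)\setminus B(x,s)\bigr)\le A\Bigl(1-\frac st\Bigr)\mu(B(x,t))\qquad(x\in X,\ 0<s<t).\tag{AD}$$

The second is the *1-Poincaré inequality*. It says that there are $P>0$ and $\lambda\ge1$ such that
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le \frac{P\rho}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu\tag{PI}$$
for every ball $B=B(x,\rho)$, every integrable $f$, and every upper gradient $g$ of $f$. Here $f_B$ is the mean of $f$ over $B$, and $\lambda B=B(x,\lambda\rho)$.

For $0<r<R$, call a measurable function $u$ *admissible* if $\chi_{B_r}\le u\le\chi_{B_R}$. The *variational capacity* is
$$\operatorname{cap}_p(B_r,B_R)=\inf\int_{B_R}g^p\,d\mu,$$
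where the infimum is over all admissible $u$ and all upper gradients $g\in L^p(X)$ of $u$.

In [1] the integrand is $g_u^p$, where $g_u$ is the minimal $p$-weak upper gradient. This gives the same number, because $g_u\le g$ almost everywhere for each such $g$, and $g_u$ is an $L^p$-limit of upper gradients of $u$ (Koskela–MacManus [8]). We use this only to match the two definitions.

**Theorem.** *Assume* (AD) *and* (PI), *and put $K=2AP\cdot16^A$. If $0<R/2\le r<R\le\frac13\operatorname{diam}X$, then*
$$\frac{A^{1-p}}{K^{p}}\Bigl(1-\frac rR\Bigr)^{1-p}\frac{\mu(B_R)}{R^p}
\ \le\ \operatorname{cap}_p(B_r,B_R)\ \le\
A\Bigl(1-\frac rR\Bigr)^{1-p}\frac{\mu(B_R)}{R^p}.$$

Apart from the explicit lower constant, this is the main result of Björn, Björn and Lehrbäck [1, Theorem 1.3]. The hypotheses and the range of radii are the same. Their pointwise version [1, Theorem 4.3] is recovered in Section 5.

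## 2. The known proof and what is new

The only earlier proof I know is the original one. Its upper bound uses a linear cutoff, and its lower bound ends with Hölder's inequality on the annulus. I keep both of these ideas from [1].

The remaining work is to show that an admissible function oscillates enough on some ball. In [1] that ball is $B_{3R/2}$. After noting that (AD) implies doubling, the argument takes three steps.

1. The Poincaré inequality implies that $X$ is connected ([1, Proposition 2.6], following [2, Proposition 4.2]).
2. A doubling measure on a connected space is reverse doubling [2, Corollary 3.8]. Thus $\mu(B_{3R/2})\ge\kappa\,\mu(B_R)$ for some fixed $\kappa>1$.
3. Reverse doubling keeps the mean of $u$ over $B_{3R/2}$ away from $1$.

The Poincaré inequality is then used a second time, in [1, Theorem 4.1] for $p>1$ and in [1, Proposition 4.2] for $p=1$. One could instead quote the Sobolev inequality for functions vanishing outside a ball, but its usual proof also rests on steps 1 and 2. Later work on annuli that are not thin [3] and on fractional capacities [4] likewise relies on reverse doubling.

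**The proof below omits all three steps.** In their place it uses the triangle inequality: if $d(x_0,y)=D>R$, then
$$B_R\subset B(y,D+R)\setminus B(y,D-R).$$
Annular decay at $y$ gains the factor $1/(D+R)$, and the Poincaré inequality on $B(y,D+R)$ loses the factor $D+R$. These cancel. So we do not have to find a point at distance comparable to $R$ from $x_0$, which was the purpose of connectedness. An almost nearest point outside $B_{4R/3}$ will do.

The Poincaré inequality is used on one ball for one function, and the mean of that function is never estimated.

## 3. Two standard facts

Both facts are also used in [1], the second in the form "$g_u=0$ almost everywhere off the annulus". I include proofs so that the argument starts from the definitions.

**Doubling.** *If* (AD) *holds at $x$, then*
$$\mu(B(x,t))\le (t/s)^A\,\mu(B(x,s))\qquad(0<s<t).\tag{1}$$

*Proof.* For $0<q<1$, (AD) says that $\mu(B(x,qt))\ge(1-A(1-q))\,\mu(B(x,t))$. Apply this $n$ times with $q=(s/t)^{1/n}$, where $n$ is so large that $1-A(1-q)>0$. As $n\to\infty$ we have $n(1-q)\to\log(t/s)$, and so $(1-A(1-q))^n\to(s/t)^A$. ∎

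**Locality.** *Let $N=B_R\setminus B_r$, and let $g$ be an upper gradient of an admissible function $u$. Then $g\chi_N+\varepsilon g$ is an upper gradient of $u$ for every $\varepsilon>0$. If $g$ is bounded, one may take $\varepsilon=0$.*

*Proof.* Only curves with $\int_\gamma g\,ds<\infty$ need checking. On such a curve $u\circ\gamma$ is absolutely continuous, and $|(u\circ\gamma)'|\le g\circ\gamma$ almost everywhere. If $\gamma(t)\notin N$, then $u(\gamma(t))\in\{0,1\}$ is an extreme value. Hence $(u\circ\gamma)'(t)=0$ for almost every such $t$, and integration gives $|u(\gamma(0))-u(\gamma(l))|\le\int_\gamma g\chi_N\,ds$. ∎

## 4. Proof of the theorem

Put $\delta=R-r$ and $S=\mu(B_R)/R$, so that
$$\Bigl(1-\frac rR\Bigr)^{1-p}\frac{\mu(B_R)}{R^p}=\delta^{1-p}S .$$
Annular decay at $x_0$ reads
$$\mu(N)\le A\delta S.\tag{2}$$

**Upper bound.** The function $u=\min\{1,(R-d(x_0,\cdot))_+/\delta\}$ is admissible and $(1/\delta)$-Lipschitz. By locality, $\chi_N/\delta$ is an upper gradient of $u$. By (2),
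$$\operatorname{cap}_p(B_r,B_R)\le\delta^{-p}\mu(N)\le A\delta^{1-p}S.$$

**Lower bound.** Let $u$ be admissible, with an upper gradient $g\in L^p(X)$. Then $u=1$ on $B_r$ and $u=0$ off $B_R$. Since $|1-c|+|c|\ge1$ for all real $c$, every ball $B\supset B_R$ of radius $\rho$ satisfies
$$\min\{\mu(B_r),\mu(B\setminus B_R)\}\le\int_B|u-u_B|\,d\mu\le P\rho\int_N g\,d\mu.\tag{3}$$
For the second inequality, apply (PI) with $g\chi_N+\varepsilon g$, use $\mu(B)\le\mu(\lambda B)$, and let $\varepsilon\to0$.

We now choose the ball. The set $X\setminus B_{4R/3}$ is nonempty, because $8R/3<\operatorname{diam}X$. Pick a point $y$ in it such that $D=d(x_0,y)$ is at most twice the distance from $x_0$ to this set. Then
$$D\ge 4R/3\qquad\text{and}\qquad B_{D/2}\subset B_{4R/3}.$$
Put $\rho=D+R$, $B=B(y,\rho)$ and $B'=B(y,D-R)$.

Since $B_R\subset B\setminus B'$, annular decay at $y$ gives
$$\mu(B_R)\le A\,\frac{2R}{\rho}\,\mu(B).\tag{4}$$
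We have $(D+R)/(D-R)\le7$, $B\subset B_{3D}$ and $4R/3\le 8r/3$. So (1) gives
$$\begin{aligned}
\mu(B)&\le7^A\mu(B')\le 7^A\mu(B\setminus B_R),\\
\mu(B)&\le\mu(B_{3D})\le6^A\mu(B_{D/2})\le6^A\mu(B_{4R/3})\le16^A\mu(B_r).
\end{aligned}\tag{5}$$
Combining (4), (5) and (3), we obtain
$$S\le\frac{2A}{\rho}\,\mu(B)\le\frac{2A\cdot16^A}{\rho}\min\{\mu(B_r),\mu(B\setminus B_R)\}\le K\int_N g\,d\mu.\tag{6}$$
Finally, Hölder's inequality and (2) yield
$$(S/K)^p\le\mu(N)^{p-1}\int_N g^p\,d\mu\le(A\delta S)^{p-1}\int_{B_R}g^p\,d\mu.$$
Taking the infimum over $u$ and $g$ gives $\operatorname{cap}_p(B_r,B_R)\ge A^{1-p}K^{-p}\delta^{1-p}S$. ∎

## 5. Complements

**The pointwise version.** In [1, Theorem 4.3], (AD) and (PI) are assumed only for balls centred at $x_0$. Reverse doubling is then added as a hypothesis: there are $\tau,\kappa>1$ such that
$$\mu(B_{\tau R})\ge\kappa\,\mu(B_R)\qquad\text{for }0<R\le\operatorname{diam}X/(2\tau).$$
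The conclusion is the same two-sided estimate, for these $R$ and for $R/2\le r<R$.

To prove it, take $B=B_{\tau R}$ in (3). We have $\mu(B\setminus B_R)\ge(\kappa-1)\mu(B_R)$ by hypothesis, and $\mu(B_r)\ge2^{-A}\mu(B_R)$ by (1). Hence $S\le K\int_Ng\,d\mu$, now with
$$K=P\tau\max\{2^A,(\kappa-1)^{-1}\}.$$
This replaces (6). The Hölder step and the upper bound are unchanged.

**What the proof uses.** In Section 4, the restriction $R\le\frac13\operatorname{diam}X$ serves only to ensure $X\ne B_{4R/3}$. Annular decay is needed only at the two points $x_0$ and $y$. The Poincaré inequality is needed only on the ball $B$, whose radius is at most $2A\cdot16^AR$ by (4) and (5). The constants do not depend on $\lambda$.

Annular decay at $x_0$ alone would not suffice. On $[0,\infty)$ with $d\mu=\min\{1,1/x\}\,dx$, (PI) holds for all balls and (AD) holds at $x_0=0$, but the lower bound fails [1, Example 7.3].
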